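\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\colim}{colim}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\id}{\mathrm{id}}
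\newcommand{\mm}{/\!/}

\title{On crystallinity for topological Hochschild homology\\ over the sphere spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, modulo a finite complex of type $n+1$, the cyclotomic spectrum $\THH(R)$ of an arbitrary ring spectrum $R$ depends only on the reduction of $R$ modulo a fixed finite complex of type $n$. In particular, the mod $p$ and $v_1$ topological cyclic homology of $R$ depends only on $R/p^N$, where $N$ is independent of $R$. Hahn, Levy and Senger proved a statement of this form for algebras over a base ring with the Lichtenbaum--Quillen property. We remove this hypothesis at all primes and heights. As an application we compute, for $p\geq 7$, the mod $p$, $v_1$ and $v_2$ topological cyclic homology of the algebraic $K$-theory of $\Fq$, for a set of primes $q$ of positive density.
\end{abstract}

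\maketitle

\section{Introduction}

The algebraic $K$-theory of a ring spectrum $R$ is usually approached through $\THH(R)$ and $\TC(R)$, with coefficients in a finite complex such as $V(1)=S/(p,v_1)$. This is how Ausoni and Rognes treated the Adams summand $\ell$ \cite{AR}. H\"oning's generalized Brun spectral sequence \cite{Ho1} was designed for the first step of such computations. She applied it to connective complex $K$-theory $\ku$ and, in \cite{Ho2}, to the algebraic $K$-theory of finite fields.

The passage from $\THH$ to $\TC$ is best understood for rings with the Lichtenbaum--Quillen property, which means that $V\wedge\TR(R)$ is bounded for a non-zero finite complex $V$. Examples are $\ell$, $\ku$ and $BP\langle n\rangle$ \cite{HW}. For such a ring the cyclotomic spectrum $V\wedge \THH(R)$ is bounded, and is therefore insensitive to small changes of $R$. This rigidity is used in the disproof of the telescope conjecture \cite{BHLS}, and it is made systematic in \cite{HLS}.

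We show that the rigidity does not depend on boundedness. It holds for all ring spectra, and it comes from a property of the sphere spectrum.

\subsection*{The crystallinity theorem}

We fix a prime $p$ and work $p$-locally. By an $S$-algebra we mean an $\mathbb{E}_1$-ring.

Hahn, Levy and Senger \cite[Section 1.3]{HLS} proved the following. Let $A$ be a connective $\mathbb{E}_2$-ring, and let $V$ be a finite ring spectrum of type $n+1$ such that $V\wedge\TR(A)$ is bounded. Then the functor $V\wedge\THH(-)$ on $A$-algebras factors through reduction modulo a generalized Moore spectrum of type $n$. They call this crystallinity, because de Rham cohomology factors in a similar way through reduction modulo $p$. Our main result needs no base ring:

\begin{thm}\label{main}
Let $n\geq 1$ and let $V$ be a finite spectrum of type at least $n+1$, equipped with the trivial cyclotomic structure. There is a connective $\mathbb{E}_2$-ring $M$, whose underlying spectrum is finite of type $n$, such that $V$ admits the structure of a right $\THH(M)$-module in cyclotomic spectra. Hence, for all $S$-algebras $R$ there is a natural equivalence of cyclotomic spectra
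\[ V\wedge\THH(R)\simeq V\wedge_{\THH(M)}\THH(M\wedge R),\]
and $V\wedge\THH(R)$ and $V\wedge\TC(R)$ are functors of the $M$-algebra $M\wedge R$. For $n=1$ one can take $M$ to be a Moore spectrum $S/p^N$.
\end{thm}

The statement is false if $V$ has type $n$ (Remark \ref{sharp}), so the theorem is a uniform version of chromatic redshift. The type of $M$ is not related to the height of $R$. For this reason the theorem is also new for $\ku$-algebras: their $V(1)$-homotopy of $\TC$ depends only on the reduction modulo $p^N$, although $V(1)\wedge\TR(\ku)$ is unbounded. In contrast to \cite{HLS}, we give no explicit bounds for $M$.

The Ausoni--Rognes redshift conjecture, in the form stated in \cite{HW}, predicts that $V\wedge \TC(R)$ has finite homotopy for suitable rings $R$ as in the next corollary. The corollary shows what remains true for all of them.

\begin{cor}\label{fp}
Let $R$ be a connective $S$-algebra such that $\bigoplus_i\pi_i(U\wedge R)$ is finite for a finite spectrum $U$ of type $n\geq 1$. Let $V$ be finite of type at least $n+1$.
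\begin{enumerate}
\item For large $k$ the map $V\wedge\THH(R)\to V\wedge\THH(\tau_{\leq k}R)$ has a cyclotomic retraction.
\item $V\wedge\TC(R)$ lies in the thick subcategory of spectra generated by the $H\Fp$-modules.
\item There is an $N\geq 1$ with the following property. If $\psi$ is any automorphism of $R$ and $\Z$ acts on $R$ through $\psi^N$, then $V\wedge\THH(R^{h\Z})\simeq V\wedge\THH(R^{S^1})$ as cyclotomic spectra.
\end{enumerate}
\end{cor}

Part (3) is a form of the cyclotomic asymptotic constancy of \cite{BHLS}, without the Lichtenbaum--Quillen hypothesis.

The proof of Theorem \ref{main} has three steps:
\begin{itemize}
\item We work over a truncation $\tau_{\leq k}S$ of the sphere. Using infinite cycles found by Bruner and Rognes \cite{BR}, we prove a version of the theorem in which the coefficients depend on $k$, but the precision of the reduction does not.
\item We lift from $\tau_{\leq k}S$ to $S$. This is possible when $k$ is large compared with the precision. It gives the theorem for complexes $V$ of very large type.
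\item We lower the type of $V$ to $n+1$ with the vanishing theorem of Clausen, Mathew, Naumann and Noel \cite{CMNN}.
\end{itemize}
The last two steps use a duality between quotients of the sphere and endomorphism algebras of torsion modules. This idea comes from the refined Hochschild homology of Efimov and Scholze, see \cite{Ef} and \cite{MW}. Lemmas \ref{idem} and \ref{dual} are variants of statements used there, and we prove them directly.

\subsection*{Application to $\K(\Fq)$}

The groups $V(1)_*\THH(\K(\Fq))$ have been computed in several cases by Angelini-Knoll \cite{AK1}, H\"oning \cite{Ho2}, and Lee and Levy \cite{LL}. These computations aim at the iterated algebraic $K$-theory of finite fields, which detects part of the $\beta$-family \cite{AK2}. Theorem \ref{main} allows us to replace $\K(\Fq)$ by a trivial square-zero extension when a power of $q$ of exponent prime to $p$ is $p$-adically close to $1$ (Theorem \ref{split}). The analogous replacement for $\Z/p^k$ is made in \cite{HLS}.

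To state the result, put $d=2p-2$ and define the polynomials
\begin{align*}
e&=(1+x^{2p-1})(1+x^{2p^2-1}),\\
\xi_c&=(1+x^{2p^2-1})\sum_{\substack{0\leq a<p\\ p\,\nmid\, a-c}}x^{2p-1-2a}
+(1+x^{2p-1})\sum_{\substack{0\leq a<p^2\\ p\,\mid\, a-c,\ p^2\,\nmid\, a-c}}x^{2p^2-1-2a}\qquad(c\in\Z).
\end{align*}

\begin{thm}\label{KFq}
Let $p\geq 7$. There is an $N$ such that, for every prime power $q$ which generates $(\Z/p)^*$ and satisfies $q^{p-1}\equiv 1 \bmod p^N$, the $\Fp$-vector space $V(2)_*\TC(\K(\Fq))$ has the Poincar\'e series
\[(1+x^{-1})e+\xi_0+e\sum_{\substack{m\geq 1\\ p\,\nmid\, m}}x^{dm}
+(1+x^{-1})\sum_{m\geq 1}\Bigl(x^{dpm}\xi_{(p-1)^2m}+e\sum_{1\leq b\leq (p-1)^2m/p^2}x^{dm+2p^2b}\Bigr).\]
In degrees at least $2p^2+2p-2$ it agrees with $V(2)_*\K(\K(\Fq)_p)$.
\end{thm}

The dimensions of these groups are unbounded, so Corollary \ref{fp}(2) cannot be improved to a finiteness statement. The method does not cover the remaining $q$, for example the topological generators of $\Z_p^*$.

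\subsection*{Structure of the paper}

Section \ref{pre} recalls facts about cyclotomic spectra and introduces a tower of quotients of the sphere. Sections \ref{trunc}, \ref{lift} and \ref{crys} carry out the three steps above. In Section \ref{ff} we treat $\K(\Fq)$.

\section{Preliminaries}\label{pre}

We use the language of $\infty$-categories \cite{Lu}, so all smash products, limits and colimits are derived. We write $S$ for the $p$-local sphere, $H$ for $H\Fp$, $\bar H$ for the fiber of $S\to H$, and $\T$ for the circle group. If $M$ is an $\mathbb{E}_2$-ring, that is, an algebra in $S$-algebras, then an $M$-algebra is a left $M$-module in $S$-algebras. The free $M$-algebra on an $S$-algebra $R$ is $M\wedge R$. We use the nilpotence, periodicity and thick subcategory theorems of \cite{HS}.

\begin{rmk}\label{cycfacts}
A cyclotomic spectrum is a spectrum $X$ with a $\T$-action and a $\T$-equivariant map $\varphi\colon X\to X^{tC_p}$ \cite{NS}. We need the following facts.
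\begin{enumerate}
\item Cyclotomic spectra form a presentably symmetric monoidal stable category. Colimits and smash products are formed on underlying spectra. We give spectra the trivial cyclotomic structure. There is a natural fiber sequence of mapping spectra
\[\map_\cyc(X,Z)\to\map_\T(X,Z)\to\map_\T(X,Z^{tC_p}).\]
\item One has $\TC(Z)=\map_\cyc(S,Z)$. If $Z$ is $a$-connective and annihilated by a power of $p$, then $\TC(Z)$ is $(a-1)$-connective \cite[Section 2]{CMM}.
\item $\THH$ extends to a symmetric monoidal functor from small stable categories to cyclotomic spectra, and there is a natural multiplicative trace $\K\to\TC$ \cite{BGT}, \cite{NS}. In particular, a perfect right $R$-module defines a cyclotomic map $S\to\THH(R)$. A left $R$-module $U$ that is finite as a spectrum defines, through $-\wedge_RU$, a cyclotomic map $\THH(R)\to S$.
\end{enumerate}
\end{rmk}

We call a cyclotomic map \emph{null} if it is nullhomotopic as a cyclotomic map. We call it \emph{$\T$-null} if the underlying $\T$-equivariant map is nullhomotopic.

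\begin{lem}\label{twonull}
The composite of two $\T$-null cyclotomic maps $f\colon X\to Z$ and $g\colon Z\to Z'$ is null.
\end{lem}
\begin{proof}
By the fiber sequence above, $f$ is the boundary of a $\T$-map $\alpha\colon\Sigma X\to Z^{tC_p}$. Then $gf$ is the boundary of $g^{tC_p}\alpha$, and $g^{tC_p}$ is $\T$-equivariantly null.
\end{proof}

\begin{rmk}\label{attach}
Let $C$ be an $S$-algebra, $a\colon L\to C$ a map of $C$-bimodules, and $T_C(L)$ the tensor algebra. We write $C'=C\mm a$ for the pushout of the two algebra maps $T_C(L)\to C$ induced by $a$ and by $0$. Recall two standard properties. The $C$-bimodule $C'$ has an exhaustive increasing filtration with quotients $(\Sigma L)^{\wedge_Cm}$, $m\geq 0$. Moreover, there is a cofiber sequence of $C'$-bimodules, natural in $a$,
\begin{equation}\label{res}
C'\wedge_C\Sigma L\wedge_CC'\to C'\wedge_CC'\to C'.
\end{equation}
\end{rmk}

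\begin{nota}\label{tower}
We fix $n\geq 1$ and a generalized Moore spectrum of type $n$ that has a unital multiplication \cite[Theorem 1.3]{Bu}. We write it as the cofiber $S/v$ of a map $v\colon Y\to S$ of connective finite spectra. For $n=1$ we take $v=p$, or $v=4$ if $p=2$. Let $v^j\colon Y^{\wedge j}\to S$ be the smash power, and define
\[A_j=S\mm v^j,\qquad F_j=\operatorname{fib}\bigl(S\to\THH(A_j)\bigr).\]
The maps $\id\wedge v$ make $\{A_j\}$ a tower of $S$-algebras and $\{F_j\}$ a tower of cyclotomic spectra over $S$.
\end{nota}

The map $v\wedge S/v$ is null, because $S/v$ has a unital multiplication. Hence $S/v^j$ has type $n$. By the thick subcategory theorem, for each finite $U$ of type at least $n$ the map $v^j\wedge U$ is null for large $j$.

We say that $v^i$ \emph{vanishes} in an $S$-algebra $C$ if $Y^{\wedge i}\to S\to C$ is null. This is equivalent to the existence of a map $A_i\to C$. It implies that $v^i\wedge L$ is null for every $C$-module $L$.

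\begin{lem}\label{unique}
If $v^i$ vanishes in $C$, any two maps of $S$-algebras $A_j\to C$ become homotopic on $A_{j+i}$.
\end{lem}
\begin{proof}
A map $A_j\to C$ is a nullhomotopy of $Y^{\wedge j}\to C$, so two such maps differ by an element $\alpha\in[\Sigma Y^{\wedge j},C]$. Their restrictions differ by $\alpha\wedge v^i$, which factors through $C\wedge v^i$.
\end{proof}

\begin{defi}
A cyclotomic spectrum $X$ is \emph{crystalline} if the tower $\{X\wedge F_j\}$ is pro-zero, that is, if for every $j$ there is a $j'\geq j$ such that $X\wedge F_{j'}\to X\wedge F_j$ is null.
\end{defi}

The crystalline objects form a thick ideal.

\begin{lem}\label{idem}
\begin{enumerate}
\item For $j\geq 2i$ the map $\THH(A_i)\wedge F_{j+2i}\to\THH(A_i)\wedge F_j$ is null.
\item The map $F_4\to S$ factors through $F_1\wedge F_1\to S$.
\item If $X\wedge F_i^{\wedge s}\to X$ is null for some $i$ and $s$, then $X$ is crystalline.
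\end{enumerate}
\end{lem}
\begin{proof}
For an $S$-algebra $C$ under $A_i$, let $Z(C)$ be the centralizer of $A_i\to C$ \cite[Section 5.3.1]{Lu}. Maps of $S$-algebras $A_j\to Z(C)$ correspond to maps $A_i\wedge A_j\to C$ under $A_i$. The underlying spectrum of $Z(C)$ is the spectrum of $A_i$-bimodule maps $A_i\to C$. By (\ref{res}) it is the fiber of a map $C\to\map(\Sigma Y^{\wedge i},C)$. Both of these spectra are $C$-modules, so $v^{2i}$ vanishes in $Z(C)$.

Taking $C=A_i$, we get a retraction $A_i\wedge A_j\to A_i$. Now take $C=A_i\wedge A_j$. By Lemma \ref{unique} the identity of $C$ and the composite $C\to A_i\to C$ agree on $A_i\wedge A_{j+2i}$, as maps under $A_i$. Therefore
\[\THH(A_i)\wedge\THH(A_{j+2i})\to\THH(A_i)\wedge\THH(A_j)\]
factors through $\THH(A_i)$ as a map under $\THH(A_i)$. Passing to cofibers gives (1).

By (1) the composite $F_4\to F_2\to\THH(A_1)\wedge F_2$ is null. Hence $F_4\to F_2$ lifts to $F_1\wedge F_2$, which gives (2).

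In (3), $X$ is a retract of the smash product of $X$ with the cofiber of $F_i^{\wedge s}\to S$. This cofiber lies in the thick ideal generated by $\THH(A_i)$, which is crystalline by (1).
\end{proof}

The next lemma turns retractions into module structures. For an algebra $C$ in a symmetric monoidal stable category, let $C^{(2)}=C\times_{C\wedge C}C$ be the pullback of the two inclusions. If $I$ is the fiber of the unit of $C$, then $I\wedge I$ is the fiber of the unit of $C^{(2)}$.

\begin{lem}\label{double}
Let $\mathscr{C}$ be a presentably symmetric monoidal stable category, $C$ an algebra in $\mathscr{C}$, and $\mathscr{M}$ a presentable category tensored over $\mathscr{C}$. If $V\in\mathscr{M}$ is a retract of the underlying object of a $C$-module $L$, then $V$ admits a $C^{(2)}$-module structure.
\end{lem}
\begin{proof}
Let $L_1$ and $L_2$ be the restrictions of $L$ along the two projections $C^{(2)}\to C$. We claim that every map $f\colon L\to L$ in $\mathscr{M}$ underlies a $C^{(2)}$-linear map $L_2\to L_1$.

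Restrict the $C\wedge C$-module $C\wedge L$ to $C^{(2)}$. By the definition of the pullback, this action can be described in two ways: as the action on $C$ through the first projection, or as the action on $L$ through the second projection. In the second description the unit of $C$ gives a linear map $L_2\to C\wedge L$. In the first description $\id\wedge f$, followed by the action, gives a linear map $C\wedge L\to L_1$. The composite has underlying map $f$.

By symmetry $f$ also underlies a linear map $L_1\to L_2$. Let $f$ be the composite $L\to V\to L$. The colimit of $L_1\to L_2\to L_1\to\cdots$ is then a $C^{(2)}$-module with underlying object $V$.
\end{proof}

\section{The topological Hochschild homology of truncated spheres}\label{trunc}

In this section we fix $k\geq 0$ and put $B=\tau_{\leq k}S$ and $X=\THH(B)$. Then $X$ is a connective commutative $S$-algebra of finite type with a $\T$-action, and $H_0X=\Fp$. The homotopy fixed points $X^{h\T}$ are the limit of the commutative $S$-algebras
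\[X^{[m]}=\map_\T(S^{2m+1}_+,X),\qquad X^{[0]}=X.\]
The spectrum $X^{[m]}$ is of finite type and $(-2m)$-connective. The composite $X\to B\to H$ is a $\T$-equivariant map of commutative $S$-algebras, where $\T$ acts trivially on $B$ and $H$. It induces maps of comodule algebras
\[\epsilon_m\colon H_*X^{[m]}\to\cA_*,\]
where $\cA_*=H_*H$ is dual to the Steenrod algebra $\cA$.

Let $\bar\xi_i$ and $\bar\tau_i$ be the conjugate Milnor generators. For $p=2$ we put $\bar\tau_i=\bar\xi_{i+1}$. Let $\cA(h)\subset\cA$ be the usual finite sub-Hopf algebra, and let $C_h=(\cA\mm\cA(h))_*\subset\cA_*$. We write $P(-)$ and $E(-)$ for polynomial and exterior algebras over $\Fp$. For odd $p$ we have
\[C_h=P(\bar\xi_1^{p^h},\dots,\bar\xi_h^p,\bar\xi_{h+1},\dots)\otimes E(\bar\tau_{h+1},\dots),\qquad
\Delta(\bar\tau_i)=1\otimes\bar\tau_i+\sum_{a+b=i}\bar\tau_a\otimes\bar\xi_b^{p^a}.\]
For $p=2$ we have $C_h=P(\bar\xi_1^{2^{h+1}},\dots,\bar\xi_{h+1}^2,\bar\xi_{h+2},\dots)$ and $\Delta(\bar\xi_i)=\sum_{a+b=i}\bar\xi_a\otimes\bar\xi_b^{2^a}$. In both cases, a subcomodule algebra of $\cA_*$ that contains $\bar\tau_i$ for all $i>h$ contains $C_h$.

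\begin{lem}\label{image}
There is an $h$ such that the image of $\epsilon_m$ contains $C_h$ for all $m$.
\end{lem}
\begin{proof}
The spectrum $B/p$ has finite total homotopy, so $H^*B$ is a finitely presented $\cA$-module \cite[Proposition 3.2]{MR}. Since $\cA$ is coherent, the kernel of $\cA\to H^*B$ is a left ideal generated by finitely many elements of positive degree. They lie in $\cA(h-1)$ for some $h\geq 1$. Dually, the image of $H_*B\to\cA_*$ contains $C_{h-1}$. So for each $i\geq h$ there is a class $z\in H_*X$ with $\epsilon_0(z)=\bar\tau_i$.

Let $\sigma$ be the operator on $H_*X$ induced by the circle action. Bruner and Rognes \cite[Theorem 1.2]{BR} show that, for any commutative $S$-algebra with a $\T$-action and any homology class $z$ of degree $2a-1$, the class
\[Q^a(z)-z(\sigma z)^{p-1}\quad(p\text{ odd}),\qquad Q^{2a}(z)+z\,\sigma z\quad(p=2)\]
is an infinite cycle in the homological homotopy fixed point spectral sequence. In our situation this means that it lifts to $H_*X^{[m]}$ for every $m$.

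We have $\epsilon_0(\sigma z)=0$, since $\T$ acts trivially on $H$. By Steinberger's formulas \cite[Theorems III.2.2 and III.2.3]{BMMS}, the Dyer--Lashof operation above takes $\bar\tau_i$ to $\bar\tau_{i+1}$. Thus the image of $\epsilon_m$ contains $\bar\tau_{i+1}$ for all $i\geq h$.
\end{proof}

By Mitchell's theorem \cite{Mi} there is a non-zero finite spectrum $W$ whose cohomology is free over $\cA(h)$. It is annihilated by a power of $p$.

\begin{lem}\label{gem}
For all $m$ the spectrum $W\wedge X^{[m]}$ is a wedge of suspensions of $H$.
\end{lem}
\begin{proof}
Let $I$ be the kernel of $\epsilon_m$, and let $J$ be the kernel of $H_*X^{[m]}\to H_*X$. We have $J^{m+1}=0$, because the filtration by the skeleta of $\mathbb{C}P^m$ is multiplicative. Every element of $I$ of degree at most $0$ lies in $J$. A non-zero product of $a$ homogeneous elements of $I$ therefore has at most $m$ factors of non-positive degree, and its degree is at least $a-m-2m^2$. So the filtration by the powers of $I$ is finite in each degree.

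By Lemma \ref{image} each quotient $I^a/I^{a+1}$ is a $C_h$-module in $\cA_*$-comodules. Let $L\neq 0$ be any such module that is bounded below and of finite type. A non-zero element $z$ of lowest degree is primitive, so $c\mapsto cz$ is a comodule map $\Sigma^{|z|}C_h\to L$. This map is injective. Otherwise its kernel would contain a non-zero primitive, but the only primitives in $\cA_*$ are the constants. Repeating the argument with the cokernel, we find a filtration of $L$ that is finite in each degree and whose quotients are suspensions of $C_h$.

Dually, $H^*X^{[m]}$ is built from suspensions of $\cA\mm\cA(h)$ by filtrations that are finite in each degree. The module
\[H^*W\otimes\cA\mm\cA(h)\cong\cA\otimes_{\cA(h)}H^*W\]
is free over $\cA$. After tensoring with $H^*W$ the filtrations therefore split, and $H^*(W\wedge X^{[m]})$ is free. Since $W\wedge X^{[m]}$ is bounded below and of finite type, the lemma follows.
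\end{proof}

The spectrum $W$ depends on $k$. It is essential for the next section that the index $4$ in the following proposition does not.

\begin{prop}\label{truncated}
The cyclotomic maps
\[\bar H^{\wedge 2}\wedge W\wedge\THH(B)\to W\wedge\THH(B)\quad\text{and}\quad F_4\wedge W\wedge\THH(B)\to W\wedge\THH(B)\]
are null.
\end{prop}
\begin{proof}
By Lemma \ref{gem} the spectrum $G_m=\End(W)\wedge X^{[m]}$ admits an $H$-module structure. So the unit $S\to G_m$ is null on $\bar H$. Let $\bar H_m$ be the $m$-skeleton of $\bar H$ in a cell structure of finite type. Then
\[\map_\T(\bar H,\End(W)\wedge X)\simeq\lim_m\map(\bar H_m,G_m).\]
The spectra in this tower have finite homotopy groups, so there is no $\lim^1$-term. Hence $\bar H\to S\to\End(W)\wedge X$ is $\T$-null. Taking the adjoint and extending $X$-linearly, we see that $\bar H\wedge W\wedge X\to W\wedge X$ is $\T$-null. Lemma \ref{twonull} gives the first claim.

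The map $v$ vanishes in $H$, so there is a $\T$-equivariant map $\THH(A_1)\to\THH(H)\to H$ under $S$. Thus $F_1\to S$ factors $\T$-equivariantly through $\bar H$, and $F_1\wedge W\wedge X\to W\wedge X$ is $\T$-null. The second claim follows from Lemma \ref{twonull} and Lemma \ref{idem}(2).
\end{proof}

\section{Lifting to the sphere spectrum}\label{lift}

Let $\Gamma_k$ be the cofiber of $S\to\THH(\tau_{\leq k}S)$. It is $(k+2)$-connective. In this section we show that cyclotomic maps $\THH(A_i)\to W\wedge\Gamma_k$ vanish further up the tower, provided that $k$ is large. This is not a formal consequence of connectivity, because $\THH(A_i)$ has cells in arbitrarily high dimensions. We first move $\THH(A_i)$ from the source to the target.

For a left $A_j$-module $U$ that is finite as a spectrum, let $D=\End_{A_j}(U)$. By (\ref{res}) there is a fiber sequence
\begin{equation}\label{end}
D\to\End(U)\to\map(\Sigma Y^{\wedge j}\wedge U,U),
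\end{equation}
so $D$ is a finite spectrum. The left $A_j\wedge D$-module $U$ defines a cyclotomic map
\begin{equation}\label{ev}
\mathrm{ev}\colon\THH(A_j)\wedge\THH(D)\to S.
\end{equation}

\begin{lem}\label{dual}
For every $i$ there are $j\geq i$ and $U$ as above, a map $D_0\to D$ from a finite cell $S$-algebra, and a cyclotomic map $\mathrm{co}\colon S\to\THH(D_0)\wedge\THH(A_i)$, such that the composite
\begin{align*}
\THH(A_j)&\xrightarrow{\id\wedge\mathrm{co}}\THH(A_j)\wedge\THH(D_0)\wedge\THH(A_i)\\
&\longrightarrow\THH(A_j)\wedge\THH(D)\wedge\THH(A_i)\xrightarrow{\mathrm{ev}\wedge\id}\THH(A_i)
\end{align*}
is the map induced by $A_j\to A_i$.
\end{lem}
\begin{proof}
Let $U=S/v^i$. Choose $l\geq i$ such that $v^l\wedge U$ is null. A nullhomotopy makes $U$ a left $A_l$-module. Since $v^i$ vanishes in $A_i$, there is an equivalence of right $A_i$-modules
\[U\wedge A_i\simeq(S\vee\Sigma Y^{\wedge i})\wedge A_i.\]
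We get two maps from $A_l$ to the endomorphism algebra of this right module. The first comes from the action on $U$ on the left-hand side. The second comes from $A_l\to A_i$ and left multiplication on $A_i$ on the right-hand side. By Lemma \ref{unique} they agree on $A_j$ for $j=2l$. Hence the $(A_j,A_i)$-bimodule $A_i$ is a retract of $U\wedge A_i$, where $A_j$ acts on $U$.

By (\ref{res}) the functor $\map_{A_j}(U,-)$ preserves colimits. So the endomorphism algebra of the bimodule $U\wedge A_i$ is $D\wedge A_i$, and the retract is given by an idempotent in $\pi_0(D\wedge A_i)$. Since $D$ is a filtered colimit of finite cell $S$-algebras, this idempotent is the image of an idempotent in $\pi_0(D_0\wedge A_i)$ for a finite cell algebra $D_0\to D$.

Let $L$ be the corresponding retract of the right module $D_0\wedge A_i$, and let $\mathrm{co}$ be the map defined by $L$. By construction $L\wedge_{D_0}U\simeq A_i$ as $(A_j,A_i)$-bimodules. The composite in the lemma is induced by the functor on perfect right $A_j$-modules
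\[(-\wedge L)\wedge_{A_j\wedge D_0}U\simeq-\wedge_{A_j}(L\wedge_{D_0}U)\simeq-\wedge_{A_j}A_i.\qedhere\]
\end{proof}

The algebras $D_0$ and $D$ are in general not connective, and their topological Hochschild homology need not be bounded below. However, the map between them has the following property.

\begin{lem}\label{conn}
Let $D_0\to D$ be a map of $S$-algebras, where $D_0$ is a finite cell algebra and $D$ is bounded below. For all large $k$ the map
\[\THH(D_0)\wedge\Gamma_k\to\THH(D)\wedge\Gamma_k\]
factors through a $2$-connective cyclotomic spectrum.
\end{lem}
\begin{proof}
By (\ref{res}) and induction over the cells, the $D_0$-bimodule $D_0$ is a finite extension of bimodules $D_0\wedge S^a\wedge D_0$. Choose $c\geq 0$ such that $a\geq-c$ for all of them and such that $D$ is $(-c)$-connective. Let $k\geq 2c$ and $B=\tau_{\leq k}S$.

For an $S$-algebra $R$ let $\Phi(R)$ be the pushout of $D\leftarrow D_0\to D_0\wedge R$ in $S$-algebras. We have a commutative diagram
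\[\begin{array}{ccccc}
D_0&\longrightarrow&D&=&D\\
\downarrow&&\downarrow&&\downarrow\\
D_0\wedge B&\longrightarrow&\Phi(B)&\longrightarrow&D\wedge B.
\end{array}\]
Applying $\THH$ and taking vertical cofibers, we see that it suffices to show that the cofiber of $\THH(D)\to\THH(\Phi(B))$ is $2$-connective.

We can build $B$ from $S$ by killing one homotopy group at a time. That is, $B=\colim B_s$, where $B_0=S$ and $B_{s+1}=B_s\mm a_s$. Here $a_s\colon B_s\wedge Z_s\wedge B_s\to B_s$ is a bimodule map and $Z_s$ is a wedge of spheres of dimension $k+1+s$. The functor $D_0\wedge-$ from $S$-algebras to $S$-algebras under $D_0$ is left adjoint to the centralizer, and it takes $T_S(Z)$ to $T_{D_0}(D_0\wedge Z)$. Hence $\Phi$ preserves colimits as a functor to $S$-algebras under $D$. Moreover, for $C=\Phi(B_s)$ and $C'=\Phi(B_{s+1})$ we have
\[C'=C\mm(L\to C),\qquad L=(C\wedge_{D_0}C)\wedge Z_s.\]
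The bimodule $\Sigma L$ is a finite extension of bimodules $C\wedge Z\wedge C$ with $Z$ being $(k+2-c)$-connective.

Assume inductively that $C$ is $(-c)$-connective. Then each $Z\wedge C$ is $2$-connective. It follows that $(\Sigma L)^{\wedge_Cm}$ is $(2m-c)$-connective, and that $\THH(C;(\Sigma L)^{\wedge_Cm})$ is $2m$-connective. By Remark \ref{attach}, $C'$ is again $(-c)$-connective, and the cofiber of $\THH(C)\to\THH(C;C')$ is $2$-connective. Applying $\THH(C';-)$ to (\ref{res}) gives a cofiber sequence
\[\THH(C;\Sigma L\wedge_CC')\to\THH(C;C')\to\THH(C').\]
Its first term is a finite extension of the $2$-connective spectra $Z\wedge C'$. So the cofiber of $\THH(C)\to\THH(C')$ is $2$-connective. The lemma follows by passing to the colimit over $s$.
\end{proof}

\begin{prop}\label{lifting}
For every $i$ there are $j\geq i$ and $k\geq 1$ with the following property. If $W$ is any connective spectrum annihilated by a power of $p$, then every cyclotomic map $g\colon\THH(A_i)\to W\wedge\Gamma_k$ is null on $\THH(A_j)$.
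\end{prop}
\begin{proof}
Choose $j$ and $D_0\to D$ by Lemma \ref{dual}, and then $k\geq 1$ by Lemma \ref{conn}. Let $z$ be the composite
\[S\xrightarrow{\mathrm{co}}\THH(D_0)\wedge\THH(A_i)\xrightarrow{\id\wedge g}\THH(D_0)\wedge W\wedge\Gamma_k\to\THH(D)\wedge W\wedge\Gamma_k.\]
It factors through $W\wedge\Gamma'$, where $\Gamma'$ is $2$-connective. By Remark \ref{cycfacts}(2) we have $\pi_0\TC(W\wedge\Gamma')=0$, so $z$ is null. By Lemma \ref{dual} the restriction of $g$ to $\THH(A_j)$ is $(\mathrm{ev}\wedge\id)\circ(\id\wedge z)$.
\end{proof}

We now combine this with the previous section.

\begin{prop}\label{high}
All finite spectra of sufficiently large type are crystalline.
\end{prop}
\begin{proof}
Apply Proposition \ref{lifting} with $i=4$ to get $j$ and $k$. Let $B=\tau_{\leq k}S$, and let $W$ be the finite spectrum of Section \ref{trunc} for this $k$. After a suspension, we may assume that $W$ is connective and that there is a map $w\colon S\to W$ which is non-zero in mod $p$ homology.

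By Proposition \ref{truncated} the composite $F_4\to S\to W\to W\wedge\THH(B)$ is null. So $S\to W\wedge\THH(B)$ extends to a cyclotomic map $\THH(A_4)\to W\wedge\THH(B)$. By Proposition \ref{lifting} its restriction to $\THH(A_j)$ lifts to a map $\THH(A_j)\to W$. The restriction of this lift to $S$ differs from $w$ by an element in the image of $\pi_1\TC(W\wedge\Gamma_k)$. This group is zero, because $\Gamma_k$ is $3$-connective. Hence $F_j\to S$ factors through the fiber $\bar w\colon\bar W\to S$ of $w$.

The map $\bar w$ of finite spectra is zero in mod $p$ homology. It is therefore zero in Morava $K$-theory $K(t)$ for all $t$ greater than or equal to some $t_0$. Let $V$ be finite of type at least $t_0$. Then $\bar W\to S\to\End(V)$ is zero in $K(t)$-homology for all $0\leq t\leq\infty$, so it is smash nilpotent \cite[Theorem 3]{HS}. Thus $V\wedge\bar w^{\wedge s}$ is null for some $s$. It follows that $V\wedge F_j^{\wedge s}\to V$ is null, and Lemma \ref{idem}(3) applies.
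\end{proof}

\section{The crystallinity theorem}\label{crys}

\subsection{Lowering the type}

Let $T(t)$ be the telescope of a $v_t$-self map. We use the theorem of Clausen, Mathew, Naumann and Noel \cite[Theorem C]{CMNN} that $T(t)\wedge\K(L^f_{n-1}S)=0$ for $t\geq n+1$. Here $L_{n-1}^f$ is the finite localization away from the spectra of type at least $n$. In this subsection $\K$ denotes non-connective $K$-theory.

\begin{lem}\label{periodic}
Let $V$ be finite of type $t\geq n+1$, and let $f$ be a $v_t$-self map of $V$. For some $a$ and $j$ the following composite is null:
\[\Sigma^{a|f|}V\wedge F_j\xrightarrow{f^a\wedge\id}V\wedge F_j\to V.\]
\end{lem}
\begin{proof}
The spectrum $U=S/v$ is a left $A_1$-module. Let $D_j=\End_{A_j}(U)$ for $j\geq 1$. Since $v\wedge U$ is null, the transition maps between the third terms of (\ref{end}) are null. Hence $\colim_jD_j\simeq\End(U)$.

The functor $-\wedge_{\End(U)}U$ identifies the perfect $\End(U)$-modules with the finite spectra of type at least $n$. Since $K$-theory preserves filtered colimits, the localization sequence takes the form
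\[\colim_j\K(D_j)\to\K(S)\to\K(L^f_{n-1}S).\]
We regard $f$ as an element of $\pi_*\End(V)$. By the vanishing theorem, a power $f^a$ maps to zero in $\pi_*(\End(V)\wedge\K(L^f_{n-1}S))$. So its image in $\pi_*(\End(V)\wedge\K(S))$ lifts to $\End(V)\wedge\K(D_j)$ for some $j$.

The trace and the pairing (\ref{ev}) give a commutative diagram
\[\begin{array}{ccccc}
\K(D_j)&\longrightarrow&\TC(D_j)&\longrightarrow&\map_\cyc(\THH(A_j),S)\\
\downarrow&&\downarrow&&\downarrow\\
\K(S)&\longrightarrow&\TC(S)&=&\map_\cyc(S,S).
\end{array}\]
The left two vertical maps are induced by $-\wedge_{D_j}U$, and the right one is restriction along the unit. Smashing with $\End(V)$, we see that $f^a\colon\Sigma^{a|f|}V\to V$ extends to a cyclotomic map on $\Sigma^{a|f|}V\wedge\THH(A_j)$. This is the claim.
\end{proof}

\begin{thm}\label{prozero}
Every finite spectrum $V$ of type at least $n+1$ is crystalline. In other words, $V\to\{V\wedge\THH(A_j)\}_j$ is an equivalence of pro-objects in cyclotomic spectra.
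\end{thm}
\begin{proof}
We use descending induction on the type $t$ of $V$, starting from Proposition \ref{high}. Let $f$ be a $v_t$-self map, and consider the graded group
\[\Lambda=\colim_j\pi_*\map_\cyc(V\wedge F_j,V).\]
The cofiber $V/f$ has type $t+1$, so the tower $\{V/f\wedge F_j\}$ is pro-zero. Therefore precomposition with $f$ is bijective on $\Lambda$. By Lemma \ref{periodic} the class of the canonical map $V\wedge F_j\to V$ is annihilated by a power of $f$. So this class is zero, and $V$ is crystalline by Lemma \ref{idem}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{prozero} there is a $j\geq 3$ such that $V\to V\wedge\THH(A_j)$ has a retraction. By \cite[Theorem 1.5]{Bu} the spectrum $C=S/v^j$ admits an $\mathbb{E}_2$-ring structure with the canonical unit. Define $\mathbb{E}_2$-rings $C'=C^{(2)}$ and $M=(C')^{(2)}$. As a spectrum $M$ is $S/v^{4j}$, which is connective and finite of type $n$. For $n=1$ it is a Moore spectrum.

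Since $v^j$ vanishes in $A_j$, the right $A_j$-module $A_j$ is a retract of $C\wedge A_j$. Lemma \ref{double}, applied to right $A_j$-modules, gives a map of $S$-algebras $C'\to\End_{A_j}(A_j)=A_j$. Thus $V$ is a retract of $V\wedge\THH(C')$.

We apply Lemma \ref{double} again, this time to right modules over the algebra $\THH(C')$ in cyclotomic spectra. It makes $V$ a right module over $\THH(C')^{(2)}$. The square defining $M$ induces an algebra map $\THH(M)\to\THH(C')^{(2)}$, so $V$ is a right $\THH(M)$-module.

The functor $V\wedge_{\THH(M)}\THH(-)$ is defined on all $M$-algebras. Since $\THH(M\wedge R)\simeq\THH(M)\wedge\THH(R)$, its value on $M\wedge R$ is naturally equivalent to $V\wedge\THH(R)$. Finally, $V\wedge\TC(R)\simeq\TC(V\wedge\THH(R))$ because $V$ is finite.
\end{proof}

\begin{rmk}\label{sharp}
Theorem \ref{main} fails for every $V$ of type $n$. Let $R$ be the $\mathbb{E}_3$-ring $BP\langle n-1\rangle$ of \cite{HW}. By \cite{HW} the spectrum $V\wedge\TC(R)$ is not $T(n)$-acyclic. If the theorem held for $V$, this spectrum would be a retract of $V\wedge\TC(M\wedge R)$. But the $\mathbb{E}_2$-ring $M\wedge R$ has finite total homotopy, so it is acyclic for $T(n-1)$ and $T(n)$. By the purity theorem \cite{LMMT} the ring $\K(M\wedge R)$ is $T(n)$-acyclic, and hence so is its module $\TC(M\wedge R)$.
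\end{rmk}

\subsection{Rings with finite reductions}

If $M\wedge R$ has finite total homotopy, Theorem \ref{main} reduces $V\wedge\THH(R)$ to a finite amount of data. We use this through the following lemma.

\begin{lem}\label{finite}
Let $R$ and $C$ be connective $S$-algebras. Suppose that $H_*R$ is finite in each degree and that $\bigoplus_i\pi_iC$ is finite. Then the space of $S$-algebra maps $R\to C$ has finitely many components and finite homotopy groups.
\end{lem}
\begin{proof}
The rings $\pi_0R/p^a$ are finite, so there are finitely many maps $R\to H\pi_0C$. Each map $\tau_{\leq i}C\to\tau_{\leq i-1}C$ is a square-zero extension \cite[Section 7.4.1]{Lu}. The non-empty fibers of the induced map on mapping spaces are therefore spaces of $R$-bimodule maps from the fiber of $R\wedge R\to R$ to $\Sigma^iH\pi_iC$. By the bar resolution, each homotopy group of such a space is built from subquotients of finitely many of the finite groups $H^a(R^{\wedge s};\pi_iC)$.
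\end{proof}

\begin{proof}[Proof of Corollary \ref{fp}]
Let $M$ be as in Theorem \ref{main}. By the thick subcategory theorem $M\wedge R$ has finite total homotopy, say in degrees at most $k$. The map $V\wedge\THH(R)\to V\wedge\THH(M\wedge R)$ has a retraction, and $R\to M\wedge R$ factors through $\tau_{\leq k}R$. This proves (1).

For (2) let $B=\tau_{\leq k}S$. Consider the finite spectra $V'$ such that
\[\bar H^{\wedge s}\wedge V'\wedge\THH(B)\to V'\wedge\THH(B)\]
is null for some $s$. They form a thick subcategory, which is non-zero by Proposition \ref{truncated}. Let $V'$ be of type $t\geq 2$ with $v_t$-self map $f$. By \cite{LMMT} the ring $\K(B)$ is $T(t)$-acyclic. So a power $f^a$ is zero in $\pi_*(\End(V')\wedge\TC(B))$, and $V'\wedge\THH(B)$ is a retract of $V'/f^a\wedge\THH(B)$. By descending induction the thick subcategory contains all finite spectra of type at least $2$, and in particular $V$.

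Now $\THH(\tau_{\leq k}R)$ is a $\THH(B)$-module. Together with (1) this shows that $\bar H^{\wedge s}\wedge V\wedge\THH(R)\to V\wedge\THH(R)$ is null for some $s$. Then the composite
\[\bar H^{\wedge s}\wedge V\wedge\TC(R)\to\TC(\bar H^{\wedge s}\wedge V\wedge\THH(R))\to V\wedge\TC(R)\]
is null. So $V\wedge\TC(R)$ is a retract of its cofiber, which is a finite extension of $H$-modules.

For (3) note that $H_*R$ is finite in each degree. By Lemma \ref{finite} the group of homotopy classes of automorphisms of the $M$-algebra $M\wedge R$ is finite. Let $N$ be its order. Then the action of $\Z$ on $M\wedge R$ through $\psi^N$ is trivial. Hence $M\wedge R^{h\Z}\simeq M\wedge R^{S^1}$ as $M$-algebras, and Theorem \ref{main} applies.
\end{proof}

\section{The topological cyclic homology of \texorpdfstring{$\K(\Fq)$}{K(Fq)}}\label{ff}

In this section $p$ is odd and $\ku$ is $p$-completed. The group $\Z_p^*$ acts on the commutative $S$-algebra $\ku$ by Adams operations \cite{GH}. For a divisor $r$ of $p-1$, let $\ell_r$ be the homotopy fixed points of the subgroup of order $r$. We have $\pi_*\ell_r=\Z_p[u^r]$ with $|u|=2$. Thus $\ell_1=\ku$, and $\ell_{p-1}=\ell$ is the Adams summand.

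\subsection{Reduction to a trivial square-zero extension}

We write $S\vee S^a$ for the trivial square-zero extension of $S$ by $S^a$.

\begin{thm}\label{split}
Let $V$ be finite of type at least $3$, and let $r$ divide $p-1$. There is an $N$ such that, for every prime power $q$ of order $r$ in $(\Z/p)^*$ with $q^r\equiv 1\bmod p^N$, there is an equivalence of cyclotomic spectra
\[V\wedge\THH(\K(\Fq))\simeq V\wedge\THH(\ell_r)\wedge\THH(S\vee S^{2r-1}).\]
\end{thm}
\begin{proof}
By Quillen's computation \cite{Qu}, $\K(\Fq)_p$ is the connective cover of the homotopy fixed points of $\psi^q$ on $\K(\bar{\mathbb{F}}_q)_p\simeq\ku$. Write $q=\omega\gamma$, where $\omega$ is a root of unity of order $r$ and $\gamma\in 1+p\Z_p$. Since $q^i-1$ is a unit when $r$ does not divide $i$, the homotopy fixed points of $\psi^q$ on $\ku$ agree with those of $\psi^\gamma$ on $\ell_r$. Their only negative homotopy group is $\pi_{-1}=\Z_p$, and it maps isomorphically to $\pi_{-1}H\Z_p^{S^1}$. Therefore
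\begin{equation}\label{pb}
\K(\Fq)_p\simeq\ell_r^{h\Z}\times_{H\Z_p^{S^1}}H\Z_p,
\end{equation}
where $\Z$ acts on $\ell_r$ through $\psi^\gamma$ and trivially on $H\Z_p$.

Choose $M$ of type $2$ as in Theorem \ref{main}. Both $M\wedge\ell_r$ and $M\wedge H\Z_p$ have finite total homotopy. By Lemma \ref{finite} the group of homotopy classes of automorphisms of $M\wedge\ell_r$, as an $M$-algebra over $M\wedge H\Z_p$, is finite. The Adams operations define a homomorphism from $1+p\Z_p$ to this group. Its kernel has finite index, so it contains $1+p^N\Z_p$ for some $N$.

If $q^r\equiv 1\bmod p^N$, then $\gamma$ lies in this kernel. Smashing (\ref{pb}) with $M$, we get an equivalence of $M$-algebras
\[M\wedge\K(\Fq)\simeq M\wedge R',\qquad R'=\ell_r^{S^1}\times_{H\Z_p^{S^1}}H\Z_p.\]
The augmented $S$-algebra $S^{S^1}$ is the endomorphism algebra of $S$ over the free algebra on a generator $z$ of degree $0$ which acts as the identity. Replacing $z$ by $z-1$ identifies it with the Koszul dual $S\vee S^{-1}$ of a free augmented algebra. Hence $R'$ is the trivial square-zero extension of $\ell_r$ by $\Sigma^{-1}\tau_{>0}\ell_r\simeq\Sigma^{2r-1}\ell_r$. That is, $R'\simeq\ell_r\wedge(S\vee S^{2r-1})$. Now apply Theorem \ref{main}.
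\end{proof}

\subsection{The \texorpdfstring{$V(2)$}{V(2)}-homotopy of \texorpdfstring{$\TC(\K(\Fq))$}{TC(K(Fq))}}

Let $p\geq 7$, so that $V(2)=S/(p,v_1,v_2)$ is an associative and commutative ring spectrum \cite{Yo}. Let $r=p-1$ and $d=2p-2$.

Recall the weight decomposition for a trivial square-zero extension (see \cite{LM}, \cite[Section 4]{Ra}):
\[\THH(S\vee S^{d-1})\simeq S\vee\bigvee_{m\geq 1}\Sigma^{-1}\T_+\wedge_{C_m}(S^d)^{\wedge m}
\simeq S\vee\bigvee_{m\geq 1}\Sigma^{-1}(\T/C_m)_+\wedge S^{\rho_m}.\]
Here $\rho_m=(\mathbb{C}(1)\oplus\dots\oplus\mathbb{C}(m))^{\oplus(p-1)}$, where $\mathbb{C}(i)$ is the representation of $\T$ of weight $i$. The Frobenius takes weight $m$ to weight $pm$, and is induced by the inclusion $S^{\rho_m}\cong(S^{\rho_{pm}})^{C_p}\to S^{\rho_{pm}}$.

We now put $X=V(2)\wedge\THH(\ell)$ and $X_m=X\wedge S^{\rho_m}$. If $p^s$ is the largest power of $p$ dividing $m$, we define
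\[N_m=\pi_*X_m^{hC_{p^s}},\qquad T_m=\pi_*X_m^{tC_{p^s}}.\]
Note that $T_m=0$ if $p\nmid m$. The connectivity of the summands above tends to infinity, so the wedge is also a product. By the formula of \cite{NS}, $V(2)\wedge\TC(\ell\wedge(S\vee S^{d-1}))$ is the sum of $V(2)\wedge\TC(\ell)$ and the fiber of a map that induces
\begin{equation}\label{phican}
\varphi-\can\colon\prod_{m\geq 1}N_m\to\prod_{m\geq 1}T_m
\end{equation}
in homotopy. The components are $\can\colon N_m\to T_m$ and $\varphi\colon N_m\to T_{pm}$. Related groups with $V(1)$-coefficients are studied in \cite{AG}.

\begin{rmk}\label{AR}
We collect what we need from \cite[Sections 2 and 4--6]{AR}. We write $\doteq$ for equality up to a unit.

One has $V(1)_*\THH(\ell)=E(\lambda_1,\lambda_2)\otimes P(\mu)$, with $|\lambda_i|=2p^i-1$ and $|\mu|=2p^2$. The classes $\lambda_i$ come from $V(1)_*\TC(\ell)$. The Frobenius identifies $V(1)_*\THH(\ell)^{tC_p}$ with the localization at $\mu$. For $s\geq 1$ write $H^*(C_{p^s};\Fp)=E(y)\otimes P(t)$, where $y$ and $t$ have total degrees $-1$ and $-2$ in the spectral sequences. The class $v_2$ is represented by $t\mu$. In the Tate spectral sequences for $C_{p^s}$ and $\T$ the first non-zero differentials are
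\begin{equation}\label{diff}
d^{2p}(t)\doteq t^{p+1}\lambda_1,\qquad d^{2p^2}(t^p)\doteq t^{p^2+p}\lambda_2,
\end{equation}
and $y$ survives to the $E^{2p^2+1}$-page.

Passing to $V(2)$, we get $\pi_*X=E(\lambda_1,\lambda_2,\varepsilon)\otimes P(\mu)$ with $|\varepsilon|=2p^2-1$, and $\pi_*X\to\pi_*X^{tC_p}$ is again the localization at $\mu$. Since $v_2$ vanishes, we have $d^2(\varepsilon)\doteq t\mu$. The Tate spectral sequence for $X^{tC_{p^s}}$ thus has $E^3=E(y,\lambda_1,\lambda_2)\otimes P(t^{\pm1})$. After the differentials (\ref{diff}) it is $E(y,\lambda_1,\lambda_2)\otimes P(t^{\pm p^2})$, and it then collapses for degree reasons. The same holds for $\T$, without $y$.

Finally, recall that the map from the homotopy fixed point to the Tate spectral sequence is bijective on $E^i$ in cohomological degrees at least $i-1$. So the Tate differentials determine the homotopy fixed point differentials. In particular $\mu$ lifts to $\pi_*X^{h\T}$.
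\end{rmk}

\begin{lem}\label{pages}
Let $m\geq 1$ and $c=(p-1)^2m$. Let $g\in\pi_{dpm}X_{pm}$ be the Thom class. The spectral sequence for $T_{pm}$ has
\[E^\infty=E(y,\lambda_1,\lambda_2)\otimes\Fp\{t^ag\mid a\equiv c\bmod p^2\}.\]
The $E^\infty$-page for $N_{pm}$ is the direct sum of
\begin{gather*}
E(y,\lambda_1,\lambda_2)\otimes\Fp\{t^ag\mid a\geq 0,\ a\equiv c\bmod p^2\},\qquad
E(y,\lambda_1,\lambda_2)\otimes\Fp\{\mu^bg\mid b\geq 1\},\\
E(y,\lambda_2)\otimes\Fp\{t^a\lambda_1g\mid 0\leq a<p,\ a\not\equiv c\bmod p\},\\
E(y,\lambda_1)\otimes\Fp\{t^a\lambda_2g\mid 0\leq a<p^2,\ a\equiv c\bmod p,\ a\not\equiv c\bmod p^2\}.
\end{gather*}
\end{lem}
\begin{proof}
The spectral sequences for $X_{pm}$ are modules over those for $X$, and their $E^2$-pages are free on $g$. We have $d^2(g)=0$ because $\pi_1X=0$.

The complement of the $C_p$-fixed subspace of $\rho_{pm}$ has complex dimension $c$. The inclusion of the fixed sphere defines an element of $\pi_{dm}X_{pm}^{hC_p}$. It is represented by the Euler class of this complement, which is a unit multiple of $t^cg$. So $t^cg$ is an infinite cycle for $C_p$.

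In the Tate spectral sequence for $\T$, the only possible targets of a differential on $t^cg$ are $t^{c+p}\lambda_1g$ and $t^{c+p^2}\lambda_2g$. They restrict to non-zero classes on the pages $E^{2p}$ and $E^{2p^2}$ for $C_p$. Hence $t^cg$ is an infinite cycle for $\T$, and so for all $C_{p^s}$. Multiplication by it identifies the Tate spectral sequences for $X$ and $X_{pm}$. This gives the first claim.

The homotopy fixed point spectral sequence has $E^3=E(y,\lambda_1,\lambda_2)\otimes P(t,\mu)/(t\mu)\cdot g$. By comparison with the Tate spectral sequence, its differentials are $E(y,\lambda_1,\lambda_2)$-linear and generated by
\begin{align*}
d^{2p}(t^ag)&\doteq t^{a+p}\lambda_1g&&\text{for }a\not\equiv c\bmod p,\\
d^{2p^2}(t^ag)&\doteq t^{a+p^2}\lambda_2g&&\text{for }a\equiv c\bmod p,\ a\not\equiv c\bmod p^2,
\end{align*}
where $a\geq 0$. This gives the second claim.
\end{proof}

\begin{lem}\label{surj}
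The map (\ref{phican}) is surjective.
\end{lem}
\begin{proof}
Both $\varphi$ and $\can$ are $E(\lambda_1,\lambda_2)$-linear. We first show that
\begin{equation}\label{sum}
T_{pm}=\can(N_{pm})+\varphi\bigl(\ker(\can\colon N_m\to T_m)\bigr).
\end{equation}
The ideal $\mathfrak{a}=(\lambda_1,\lambda_2)$ is nilpotent, so it suffices to prove this modulo $\mathfrak{a}T_{pm}$.

By Lemma \ref{pages} the quotient $T_{pm}/\mathfrak{a}T_{pm}$ is spanned by representatives of $t^ag$ and $yt^ag$ with $a\equiv c\bmod p^2$. Those of degree at most $dm$ have $a\geq c>0$, so they can be chosen in the image of $\can$.

We turn to the degrees above $dm$. The Frobenius $X_m\to X_{pm}^{tC_p}$ is non-equivariantly the $dm$-fold suspension of $X\to X^{tC_p}$. So its fiber is bounded above, and $\varphi\colon N_m\to T_{pm}$ is bijective in high degrees. Moreover, $\varphi(\mu)$ acts invertibly on $T_{pm}$. In high degrees $N_m$ is spanned over $E(\lambda_1,\lambda_2)\otimes P(\mu)$ by two classes $z$ and $z'$ of degrees $dm+2p^2$ and $dm+2p^2-1$. This follows from Lemma \ref{pages} if $p\mid m$, and from the formula for $\pi_*X$ otherwise. Hence $T_{pm}/\mathfrak{a}T_{pm}$ is spanned by $\varphi(\mu)^b\varphi(z)$ and $\varphi(\mu)^b\varphi(z')$ with $b\in\Z$. Those of degree above $dm$ have $b\geq 0$, so they lie in the image of $\varphi$.

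It remains to see that each element of $N_m$ of degree above $dm$ is congruent modulo $\mathfrak{a}N_m$ to an element of $\ker(\can)$. This is clear if $p\nmid m$. If $p\mid m$, the image of $\can$ is the part of $T_m$ of non-negative cohomological filtration. By Lemma \ref{pages} it is generated over $E(\lambda_1,\lambda_2)$ by the images of classes of degree at most $dm$. In degrees above $dm$ we therefore have $\can(N_m)=\can(\mathfrak{a}N_m)$. This proves (\ref{sum}).

By (\ref{sum}) each element of $T_{pm}$ is the image under $\varphi-\can$ of an element of $N_m\oplus N_{pm}$, up to an error in $T_{p^2m}$. We correct the errors one after another. Starting from any element of the target of (\ref{phican}), each factor of the source receives only finitely many contributions, so we obtain a preimage.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KFq}]
Choose $N$ by Theorem \ref{split} with $V=V(2)$. By \cite[Section 8]{AR}, $V(1)_*\TC(\ell)$ is the free $P(v_2)$-module on
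\[E(\partial,\lambda_1,\lambda_2)\oplus E(\lambda_2)\otimes\Fp\{t^a\lambda_1\mid 0<a<p\}\oplus E(\lambda_1)\otimes\Fp\{t^{ap}\lambda_2\mid 0<a<p\},\]
where $|\partial|=-1$. So $V(2)_*\TC(\ell)$ has Poincar\'e series $(1+x^{-1})e+\xi_0$.

By Lemma \ref{surj} the complementary summand is the kernel of (\ref{phican}). In a fixed degree, $\can\colon N_m\to T_m$ is bijective for all large $m$, because the homotopy orbits of $X_m$ are $dm$-connective. As $\varphi$ raises the weight, (\ref{phican}) is then bijective in that degree on the product over all large $m$. The remaining factors are finite-dimensional. Writing $[-]$ for the Poincar\'e series, the kernel thus has the series $\sum_m([N_m]-[T_m])$.

Put $G_m=(1+x^{-1})e\sum_{b\geq 1}x^{dm+2p^2b}$. For $p\nmid m$ we have
\[[N_m]-[T_m]=x^{dm}[\pi_*X]=x^{dm}e+G_m.\]
For any $m$, with $c=(p-1)^2m$, the class $t^{c-p^2b}g$ has degree $dm+2p^2b$. So Lemma \ref{pages} gives
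\[[N_{pm}]-[T_{pm}]=G_{pm}+(1+x^{-1})\Bigl(x^{dpm}\xi_c-e\sum_{b>c/p^2}x^{dm+2p^2b}\Bigr).\]
We sum over all weights and combine the last sum with $G_m$. This gives the series in the theorem.

By \cite{DGM} and \cite{HM} the cofiber of $\K(\K(\Fq)_p)_p\to\TC(\K(\Fq))_p$ is $\Sigma^{-1}H\Z_p$. Its $V(2)$-homotopy vanishes above degree $2p^2+2p-3$, which proves the last statement.
\end{proof}

\end{document}
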